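\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\pr}{\partial}

\title{On Ward identities for correlation functions of higher-spin currents in dimensions $d>3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
At separated points, three conserved currents of integer spins $s_1\le s_2\le s_3$ in $d>3$ admit $s_1+1$ parity-even conformal structures. We extend the solution of the conservation condition to the points where two currents meet, and determine the Ward identities for all spins and all $d>3$. The higher-spin charges of a correlator are obtained in closed form, as sums of its coefficients against Racah polynomials. We count the independent charges of each current and prove that every covariant form of the charges is realized. For $s_3\le s_1+s_2$, exactly $\lfloor (s_1+s_2-s_3)/2\rfloor+1$ structures carry no charge, and we construct them. For $s_3>s_1+s_2$, the charges determine the correlator. The known match between the numbers of correlators and of cubic vertices is thereby refined to separate matches for the abelian, current and non-abelian vertices.
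\end{abstract}

\section{Introduction}

In holography \cite{Mal,Wit,KP}, the three-point functions of conserved currents are the boundary counterparts of the cubic vertices of massless fields. For symmetric fields in five or more bulk dimensions, there are $s_{\min}+1$ parity-even vertices, where $s_{\min}$ is the smallest of the three spins \cite{Met,MMR,JT1}.

The same number of correlators was conjectured in \cite{CPPR}. Generating functions for that many solutions were found by Stanev in $d=4$ \cite{Sta} and by Zhiboedov in any $d$ \cite{Zh}. Karapetyan, Manvelyan and Mkrtchyan \cite{KMM} wrote the conservation condition as a recursion in the Osborn--Petkou formulation \cite{OP}, and confirmed the count by computer for many triplets of spins. Later work constructed the equal-spin solutions for spins three and four \cite{KM1} and studied the main singularity of the equal-spin correlators \cite{KM2}. General four-dimensional currents were treated in \cite{BS,HP}.

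The number $s_{\min}+1$ refers to separated points. Where two currents meet, conservation turns into a Ward identity, whose contact terms describe how the charges of one current act on the other two. This is the boundary side of the distinction between abelian, current and non-abelian vertices \cite{Vas}, which Joung and Taronna worked out completely in the bulk \cite{JT2}. On the boundary, the Ward identities were solved for spins one and two in \cite{OP}. Light-cone components of higher-spin charges were used in \cite{MZ,AD}, and in $d=3$ the correlators were split into homogeneous and non-homogeneous parts \cite{Jain}. We are not aware of a solution for general spins in general dimension.

In this work we give that solution, without using a bulk dual. The main result is the following. {\it The number of independent charges of the $i$-th current in a parity-even correlator of three conserved currents in $d>3$ is}
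\begin{equation}\label{Ni}
N_i=\min\Big\{s_{\min}+1,\ \Big\lfloor\frac{s_i+1-|s_j-s_k|}{2}\Big\rfloor\Big\},\qquad \{i,j,k\}=\{1,2,3\},
\end{equation}
{\it or zero if this is negative. The charges are given explicitly by \eqref{Qfinal}, and the correlators without charges have the explicit basis \eqref{K}.}

Section 2 defines the charges. Section 3 treats separated points. The count and the generating function there are those of \cite{CPPR,Zh,KMM}, and we include proofs because the rest depends on them. In Section 4 we compute the flux of a current through null infinity. This is the conformal collider of Hofman and Maldacena \cite{HM}, and we borrow its decomposition into helicities (see also \cite{Zh2,Mel,KSD2}). The use of the little group $O(d-1)$ for conserved currents follows \cite{KSD}. Section 5 derives the Ward identities. A longer calculation and some examples are in the Appendices.

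\section{General setup and higher-spin charges}

Let $d\ge4$ be an integer and put $\alpha=d/2-1$. Scalar products are written $(ab)$, and $(\beta)_k$ is the rising factorial. The current $J_i$ is a symmetric traceless primary of spin $s_i$ and dimension $d-2+s_i$, contracted with a null vector $z_i$. We allow $s_i=0$, with no conservation condition. The three currents are regarded as distinct.

Every parity-even conformal three-point function has the form \cite{CPPR}
\begin{equation}\label{G}
\langle J_1J_2J_3\rangle=\frac{F}{(x_{12}^2x_{23}^2x_{31}^2)^{\alpha}},
\end{equation}
where $F$ is a polynomial, of degree $s_i$ in $z_i$, in the variables
\begin{equation}
v_i=\frac{(z_ix_{i,i+1})}{x_{i,i+1}^2}-\frac{(z_ix_{i,i+2})}{x_{i,i+2}^2},\qquad
h_{ij}=\frac{(z_iz_j)}{x_{ij}^2}-\frac{2(z_ix_{ij})(z_jx_{ij})}{(x_{ij}^2)^2}.
\end{equation}
These six variables are algebraically independent for $d\ge4$. A permutation of the points permutes them, and an odd permutation also reverses the signs of the $v_i$. We call $F$ conserved if \eqref{G} is conserved in all three currents at separated points.

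Let $s_1\ge1$, and let $\zeta$ be a conformal Killing tensor of rank $s_1-1$. For conserved $F$, the vector
\begin{equation}
V^\mu(x_1)=\zeta_{\nu_2\dots\nu_{s_1}}(x_1)\,\langle J_1^{\mu\nu_2\dots\nu_{s_1}}J_2J_3\rangle
\end{equation}
has no divergence. We define the {\it charges of $J_1$} as the outward fluxes
\begin{equation}\label{Q}
Q_1(\zeta)=\oint dS_\mu\,V^\mu
\end{equation}
through a sphere that encloses $x_2$ but not $x_3$. This is the two-point function of $J_3$ with the variation of $J_2$ generated by $\zeta$. The flux around $x_3$ is opposite, since the correlator is regular at conformal infinity. We define $Q_2$ and $Q_3$ in the same way, and set $Q_i=0$ if $s_i=0$. The number of independent charges of $J_i$ means the rank of the linear map $F\mapsto Q_i$.

The conformal Killing tensors of a given rank are polynomial in $x$ and form a finite-dimensional irreducible representation of the conformal algebra \cite{East}. We use this in two ways.

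First, the tensors $\zeta$ for which $Q_1(\zeta)$ vanishes identically form a subrepresentation. Hence $Q_1$ is determined by its values on constant $\zeta$.

Second, $Q_1$ is exactly the part of the Ward identity that cannot be redefined away. Fix $x_2\ne x_3$ and extend the correlator to a traceless distribution in $x_1$. Its divergence near $x_2$ is supported at $x_2$, and pairs with $\zeta$ to give \eqref{Q}. Distributions supported at a point are dual to polynomials, degree by degree, and the divergence is minus the transpose of the conformal Killing operator. Therefore the divergence can be cancelled by adding contact terms to the correlator if and only if $Q_1=0$.

\section{Three-point function: separated points}

Introduce
\begin{align}
\Lambda&=v_1v_2v_3+\tfrac12(v_1h_{23}+v_2h_{13}+v_3h_{12}),\\
\Lambda_{(n)}&=\sum_{k\le n/2}\gamma_k\,\Lambda^{n-2k}(h_{12}h_{13}h_{23})^k,\label{gam}
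\end{align}
where $\gamma_0=1$ and $8k(\alpha+n-1-k)\gamma_k=(n-2k+2)(n-2k+1)\gamma_{k-1}$. For $0\le n\le s_{\min}$, let $F_n$ be the component of spins $(s_1,s_2,s_3)$ of
\begin{equation}\label{Fn}
\Lambda_{(n)}\;e^{v_1+v_2+v_3}\prod_{i<j}{}_0F_1\big(\alpha+n;-\tfrac12h_{ij}\big).
\end{equation}
Up to an overall sign, this is the structure $j=n/2$ of \cite{Zh}. Its conservation is proved in Appendix A. Under an odd permutation of the labels, all $F_n$ acquire the same sign $(-1)^{s_1+s_2+s_3}$.

\subsection*{Restriction to $h_{12}=h_{13}=0$}

We mark this restriction by a vertical bar. Write $b=z_2$, $c=z_3$, $y=x_{23}$, and parametrize the three variables other than $v_1$ by their values at $x_1=\infty$:
\begin{equation}\label{par}
v_2=\frac{(by)}{y^2},\qquad v_3=\frac{(cy)}{y^2},\qquad h_{23}=\frac{(bc)}{y^2}-2v_2v_3 .
\end{equation}
With $\pr=\pr/\pr y$ we have
\begin{equation}\label{dress}
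{}_0F_1\big(\beta;-\tfrac12(b\pr)\big)\,{}_0F_1\big(\beta;-\tfrac12(c\pr)\big)(y^2)^{-\beta}
=(y^2)^{-\beta}e^{v_2+v_3}\,{}_0F_1\big(\beta;-\tfrac12h_{23}\big).
\end{equation}
Indeed, the operator containing $c$ produces $(y^2)^{-\beta}e^{v_3}$. The value of this function at $y+\sigma b$ is
\[
(y^2)^{-\beta}e^{v_3}\sum_{j,k}\frac{(\beta+j)_k}{j!\,k!}\,\sigma^{j+k}h_{23}^j(-2v_2)^k ,
\]
and the operator containing $b$ replaces $\sigma^l$ by $(-\frac12)^l/(\beta)_l$. This gives \eqref{dress}.

Since $\Lambda|=v_1(bc)/(2y^2)$, it follows that
\begin{equation}\label{res}
\frac{F_n|}{(y^2)^{\alpha}}=\frac{v_1^{s_1}\big(\tfrac12(bc)\big)^n\big(-\tfrac12(b\pr)\big)^{s_2-n}\big(-\tfrac12(c\pr)\big)^{s_3-n}(y^2)^{-\alpha-n}}
{(s_1-n)!\,(s_2-n)!\,(s_3-n)!\,(\alpha+n)_{s_2-n}(\alpha+n)_{s_3-n}} .
\end{equation}
The right side vanishes to order exactly $n$ at $(bc)=0$. So the $F_n$ are linearly independent.

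\subsection*{Completeness}

To write the divergence of $J_1$, we abbreviate
\begin{equation}\label{abbr}
v=v_1,\quad u=v_2,\quad w=v_3,\quad p=h_{12},\quad q=-h_{13},\quad h=-h_{23},
\end{equation}
and put $\theta_X=X\pr_X$. The divergence operator $\mathcal D$ is derived in \eqref{D}. It lowers the total degree in $(p,h)$ by at most one. The part that does so is $-2u\,\mathcal M\,\pr_p$, where
\begin{equation}
\mathcal M=(\alpha+s_1-1)(\alpha+\theta_w+\theta_q)+\big[v(\theta_p-\theta_q)-\tfrac12q\pr_w\big](\pr_v+2w\pr_q).
\end{equation}
After replacing $q$ by the variable $\mu=vw-q/2$, this becomes
\begin{equation}
\mathcal M=(\alpha+s_1-1)(\alpha+\theta_w+\theta_\mu)+\big[v(\theta_p-\theta_w)+\mu\pr_w\big]\pr_v .
\end{equation}
This operator is triangular with respect to the power of $\mu$. On $p^lv^iw^j\mu^k$, its diagonal entry is
\[
(\alpha+s_1-1)(\alpha+j+k)+i(l-j).
\]
This is positive, because $i\le s_1-1$ in $\pr_pF$. Thus conservation of $J_1$ forces the part of $F$ of lowest degree in $(h_{12},h_{23})$ to be independent of $h_{12}$.

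Now take a nonzero conserved $F$ and consider its part of lowest degree in $(h_{12},h_{13})$. By the statement just proved, with the labels permuted, conservation of $J_2$ makes this part independent of $h_{12}$. Conservation of $J_3$ makes it independent of $h_{13}$. If a spin is zero, the corresponding assertion is trivial. Hence $F|\ne0$.

The possible restrictions $F|$ form a space of dimension $\min(s_2,s_3)+1$. Choosing the labels so that $s_1$ is largest, we conclude:
\begin{itemize}
\item {\it Every conserved correlator has a unique expansion}
\begin{equation}\label{exp}
F=\sum_{n=0}^{s_{\min}}C_nF_n .
\end{equation}
\end{itemize}

\section{Three-point function: flux at null infinity}

We compute $Q_1(\zeta)$ for $s_1\ge1$ and constant $\zeta$. No ordering of the spins is assumed in this section.

\subsection*{Moving the surface}

Place $x_2$ at negative and $x_3$ at positive Euclidean time $\tau$. Then \eqref{Q} is the flux through the plane $\tau=0$. Continue $x_1$ to Minkowski space of mostly plus signature by $\tau=it$, keeping $x_2$ and $x_3$ fixed. This gives $Q_1=i\int_{t=0}V^t$.

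The points $x_2,x_3$ now have nonzero imaginary times. Their embedding-space products with a real $x_1$ therefore never vanish, even for $x_1$ at conformal infinity. So the closed $(d-1)$-form dual to $V$ is smooth on the Lorentzian cylinder, and Stokes' theorem moves the surface to future null infinity.

Put $x_1=(\varrho+r,r\vec e\,)$ with $\vec e\in S^{d-2}$, and define
\[
\ell=(1,\vec e\,),\qquad \xi_j=-\varrho-(\ell x_j).
\]
Then $\operatorname{Im}\xi_2>0>\operatorname{Im}\xi_3$. As $r\to\infty$ we have $x_{1j}^2\sim2r\xi_j$ and
\begin{equation}\label{lim}
\begin{gathered}
v_1\to\frac{(z_1\ell)(\ell y)}{2\xi_2\xi_3},\qquad
h_{12}\to-\frac{(z_1\ell)(b\ell)}{2\xi_2^2},\qquad
h_{13}\to-\frac{(z_1\ell)(c\ell)}{2\xi_3^2},\\
v_2\to\frac{(by)}{y^2}+\frac{(b\ell)}{2\xi_2},\qquad
v_3\to\frac{(cy)}{y^2}-\frac{(c\ell)}{2\xi_3}.
\end{gathered}
\end{equation}
The limit of the correlator is proportional to $(z_1\ell)^{s_1}$. We can thus define the flux per solid angle $E$ by
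\begin{equation}\label{E}
\int d\varrho\,\lim_{r\to\infty}r^{d-2}\langle J_1J_2J_3\rangle=(z_1\ell)^{s_1}E,
\qquad\text{so that}\qquad Q_1(\zeta)=i\int d\Omega\;\zeta(\ell)\,E .
\end{equation}
Here $\zeta(\ell)=\zeta_{\nu_2\dots\nu_{s_1}}\ell^{\nu_2}\cdots\ell^{\nu_{s_1}}$. All integrals over $\varrho$ are of the absolutely convergent type
\begin{equation}\label{rho}
\int\frac{d\varrho}{(-i\xi_2)^{\mu}(i\xi_3)^{\nu}}=\frac{2\pi\,\Gamma(\mu+\nu-1)}{\Gamma(\mu)\Gamma(\nu)}\,\big(i(\ell y)\big)^{1-\mu-\nu}.
\end{equation}
The limit and the integral converge locally uniformly in complex $x_2,x_3$. Hence $E$ is still conserved in $J_2$ and $J_3$.

\subsection*{Momentum space}

For $\mu\ge0$, $\nu\ge\alpha$ and $\mu+\nu>\alpha$, we have
\begin{equation}\label{Lap}
\frac{1}{(i(\ell y))^{\mu}(y^2)^{\nu}}=\frac{2^{1-2\nu}\pi^{-\alpha}}{\Gamma(\nu)\Gamma(\mu+\nu-\alpha)}
\int d^dP\;e^{-i(Py)}\,\frac{(-P^2)^{\mu+\nu-\alpha-1}}{(-2(P\ell))^{\mu}},
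\end{equation}
where the integral is over the forward cone and converges absolutely. For $\mu=0$ this is the spectral representation of a scalar two-point function. For $\mu>0$ and $\nu>\alpha$, multiply that case by $\Gamma(\mu)^{-1}\int_0^\infty d\sigma\,\sigma^{\mu-1}e^{-i\sigma(\ell y)}$ and perform the resulting beta integral. The case $\nu=\alpha$ follows by continuity.

By \eqref{lim} and \eqref{rho}, $E$ is a sum of terms
\[
(by)^k(cy)^l\big(i(\ell y)\big)^{-\mu}(y^2)^{-\nu},\qquad \mu>0,\quad\nu\ge\alpha+k+l,
\]
with coefficients independent of $y$. The Leibniz rule and induction on $k+l$ turn each term into a sum of derivatives of the functions \eqref{Lap}. Therefore
\[
E=\int d^dP\,e^{-i(Py)}\hat E
\]
with a locally integrable function $\hat E$. In particular, nothing is concentrated on $P^2=0$. We define $\hat Q_1$ in the same way. By Lorentz and scale covariance, it suffices to know $\hat Q_1$ at $P=(1,\vec0\,)$, and we fix this value of $P$ from now on.

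\subsection*{Helicity decomposition}

Conservation of $J_2$ and $J_3$ says that $\hat E$ has only spatial components. Thus $\hat E(\vec e\,)\in H_{s_2}\otimes H_{s_3}$, where $H_s$ is the space of homogeneous harmonic polynomials of degree $s$ on $\mathbb R^{d-1}$. We use the scalar product $\langle f,g\rangle=f(\pr)g$.

Write $\vec b=(\vec b\vec e\,)\vec e+b_\perp$. Under the stabilizer $O(d-2)$ of $\vec e$, the space $H_s$ splits into inequivalent irreducible representations labelled by the helicity $n=0,\dots,s$. The $n$-th one consists of the products $Y(b_\perp)g_{s,n}(\vec b\,)$, where $Y$ is harmonic of degree $n$ and
\begin{equation}\label{g}
g_{s,n}(\vec b\,)=\sum_j\frac{(-1)^j(s-n)!}{4^j\,j!\,(s-n-2j)!\,(\alpha+n)_j}\,(\vec b\vec e\,)^{s-n-2j}(b_\perp^2)^j .
\end{equation}
Its dimension is
\begin{equation}
D_0=1,\qquad D_n=\frac{(2n+d-4)(n+d-5)!}{n!\,(d-4)!}\quad(n\ge1),
\end{equation}
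and its quadratic Casimir is
\begin{equation}
\chi_n=n(n+d-4).
\end{equation}

By Schur's lemma, the $O(d-1)$-covariant functions of $\vec e$ with values in $H_{s_2}\otimes H_{s_3}$ have the orthogonal basis
\begin{equation}\label{Pi}
\Pi_n=n!\sum_Y Y(b_\perp)Y(c_\perp)\,g_{s_2,n}(\vec b\,)\,g_{s_3,n}(\vec c\,),\qquad 0\le n\le\min(s_2,s_3),
\end{equation}
where $Y$ runs over a real orthonormal basis of harmonics of degree $n$.

To expand $\hat E$ in this basis, take null polarizations with $(b\ell)=(c\ell)=0$. Then $b^0=(\vec b\vec e\,)$ and $b_\perp^2=0$, and likewise for $c$. For such polarizations
\begin{equation}\label{Pires}
\Pi_n=(bc)^n(\vec b\vec e\,)^{s_2-n}(\vec c\vec e\,)^{s_3-n},
\end{equation}
and these functions are still linearly independent.

For the same polarizations, \eqref{lim} reduces to $h_{12}=h_{13}=0$ together with \eqref{par}, so we may use \eqref{res}. Formula \eqref{rho} with $\mu=\nu=\alpha+s_1$ shows that the flux of $F_n$ is a constant times
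\[
(bc)^n(b\pr)^{s_2-n}(c\pr)^{s_3-n}\Big[\big(i(\ell y)\big)^{1-2\alpha-s_1}(y^2)^{-\alpha-n}\Big].
\]
We have moved the power of $(\ell y)$ inside the derivatives, which annihilate it. In momentum space $(b\pr)$ becomes $i(\vec b\vec e\,)$, so this expression is a multiple of the single function \eqref{Pires}.

Introduce
\begin{equation}\label{B}
B_s(n)=(s-n)!\;\Gamma(s+n+d-3).
\end{equation}
Collecting the constants from \eqref{res}, \eqref{rho} and \eqref{Lap}, we obtain:
\begin{itemize}
\item {\it The flux of $F_n$ has pure helicity $n$. For the correlator \eqref{exp},}
\begin{equation}\label{Ehat}
\hat E=\mathcal N\sum_nC_n\,\frac{(-\frac12)^n\,\Gamma(\alpha+n)}{B_{s_1}(n)\,(s_2-n)!\,(s_3-n)!}\;\Pi_n ,
\end{equation}
{\it where}
\begin{equation}
\mathcal N=\frac{(-i)^{s_1+s_2+s_3}\,2^{1-4\alpha-s_2-s_3}\,\pi^{\frac12-\alpha}\,\Gamma(\alpha+s_1-\frac12)}{\Gamma(\alpha+s_1)\Gamma(\alpha+s_2)\Gamma(\alpha+s_3)} .
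\end{equation}
\end{itemize}

\section{Three-point function: Ward identities}

As $\zeta$ runs over the constant traceless tensors, $\zeta(\ell)$ runs over all polynomials in $\vec e$ of degree at most $s_1-1$. By \eqref{E}, the charges are therefore the multipoles $L\le s_1-1$ of $\hat E$. It remains to pass from helicities to multipoles. We may assume $s_2\le s_3$, and we put $\delta=s_3-s_2$.

\subsection*{Multipoles}

By the first fundamental theorem for the orthogonal group, a covariant function that is polynomial of degree at most $L$ in $\vec e$ is a combination of the harmonic projections of
\begin{equation}\label{mon}
(\vec b\vec c\,)^{s_2-j}(\vec b\vec e\,)^{j}(\vec c\vec e\,)^{j+\delta},\qquad 0\le j\le s_2,\quad \delta+2j\le L .
\end{equation}
Let $T$ be the projection with $j=0$. We first compute its helicity components.

We have $\|(b_\perp^2)^jY\|^2=4^jj!(\alpha+n)_j\|Y\|^2$. Inserting this in \eqref{g} gives $\|Yg_{s,n}\|^2=\nu_s(n)\|Y\|^2$, where, by Gauss' sum,
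\begin{align}
\nu_s(n)&=(s-n)!\;{}_2F_1\big(\tfrac{n-s}2,\tfrac{n-s+1}2;\alpha+n;1\big)\nonumber\\
&=\frac{2^{s+n+d-4}(s-n)!\,\Gamma(\alpha+s-\frac12)\Gamma(\alpha+n)}{\sqrt\pi\;\Gamma(s+n+d-3)} .
\end{align}
Using also $(\vec e\,\pr_c)g_{s,n}(\vec c\,)=(s-n)g_{s-1,n}(\vec c\,)$, we find
\begin{equation}\label{TP}
\langle T,\Pi_n\rangle=s_2!\,n!\,D_n\frac{(s_3-n)!}{(s_2-n)!}\,\nu_{s_2}(n),\qquad
\|\Pi_n\|^2=n!^2D_n\,\nu_{s_2}(n)\nu_{s_3}(n).
\end{equation}
In particular, every helicity $n\le s_2$ is present in $T$.

Let $M_{AB}$ be the rotation generators acting on $\vec b$. The Casimir of the stabilizer of $\vec e$ is
\[
\mathcal C=-\tfrac12M_{AB}M_{AB}+(M_{AB}e_B)(M_{AC}e_C).
\]
It is quadratic in $\vec e$ and has the distinct eigenvalues $\chi_n$ on the $\Pi_n$. So for $k\le s_2$, the functions $T,\mathcal CT,\dots,\mathcal C^kT$ are independent and have degree at most $\delta+2k$. By counting \eqref{mon}, they span all covariant functions of degree at most $\delta+2k+1$.

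For polynomials $R$ and $R'$, equations \eqref{TP} give
\begin{equation}\label{W}
\langle R(\mathcal C)T,R'(\mathcal C)T\rangle=\frac{s_2!^2\,\Gamma(\alpha+s_2-\frac12)}{2^{\delta}\,\Gamma(\alpha+s_3-\frac12)}
\sum_{n=0}^{s_2}D_n\frac{B_{s_3}(n)}{B_{s_2}(n)}\,R(\chi_n)R'(\chi_n).
\end{equation}
The positive weight in this sum is the Racah weight of \cite[Section 9.2]{KLS}, with the four parameters
\[
\big(-s_2-1,\ s_3+\tfrac{d-3}2,\ \tfrac{d-5}2,\ \tfrac{d-5}2\big).
\]
For $d=4$ the weight is understood as a limit in $d$. Its orthogonal polynomials, of degree $k=0,\dots,s_2$ in $\chi_n$, are
\begin{equation}\label{Rac}
R_k^{s_2s_3}(\chi_n)={}_4F_3\left(\begin{matrix}-k,\ \ k+s_3-s_2+\frac{d-3}2,\ \ -n,\ \ n+d-4\\[2pt] -s_2,\ \ s_3+d-3,\ \ \frac{d-3}2\end{matrix};1\right).
\end{equation}

Put $T_k=R^{s_2s_3}_k(\mathcal C)T$. It has degree at most $\delta+2k$ and is orthogonal to every covariant function of lower degree. The scalar product of two covariant functions is constant on the sphere, and the projection onto each multipole preserves covariance. Hence $T_k$ is a pure multipole with $L=\delta+2k$. The functions $T_0,\dots,T_{s_2}$ form an orthogonal basis of the covariant functions, with norms given by \eqref{W}.

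\subsection*{The charges}

Define the nonzero weights
\begin{equation}\label{om}
\omega_n(s,s')=\frac{(-1)^n\,n!\,D_n\,\Gamma(\alpha+n)^2}{B_s(n)B_{s'}(n)} .
\end{equation}
From \eqref{Ehat} and \eqref{TP} we get $\langle T_k,\hat E\rangle=\mathcal N'm_k$, where
\begin{equation}\label{mk}
m_k=\sum_{n=0}^{s_{\min}}C_n\,\omega_n(s_1,s_2)\,R^{s_2s_3}_k(\chi_n)
\end{equation}
and $\mathcal N'=2^{s_2+d-4}\,s_2!\,\Gamma(\alpha+s_2-\frac12)\,\mathcal N/\sqrt\pi$.

The constant Killing tensors are spanned by those with $\zeta(\ell)=(1+(\vec e\,'\vec e\,))^{s_1-1}$, where $\vec e\,'$ is a unit vector. By the Funk--Hecke formula, integration against this kernel multiplies a multipole $L$ by
\begin{equation}
f_L=\frac{2^{s_1+d-3}\pi^{\alpha}(s_1-1)!\,\Gamma(\alpha+s_1-1)}{(s_1-1-L)!\;\Gamma(s_1+L+d-3)}\qquad(L\le s_1-1),
\end{equation}
and by zero for $L\ge s_1$. The number of $k\le s_2$ with $\delta+2k\le s_1-1$ is the integer $N_1$ of \eqref{Ni}, because $\lfloor(s_1+1-\delta)/2\rfloor\le s_1+1$. We arrive at the closed formula
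\begin{equation}\label{Qfinal}
\hat Q_1(\zeta)=i\,\mathcal N'\sum_{k=0}^{N_1-1}f_{\delta+2k}\;m_k\;\frac{T_k(\vec e\,')}{\|T_k\|^2}.
\end{equation}

The terms of this sum are independent. So $Q_1=0$ exactly when $m_0=\dots=m_{N_1-1}=0$. We may replace $R_k(\chi_n)$ by $\chi_n^k$ in these conditions. The $\chi_n$ are distinct and $N_1\le s_{\min}+1$, so Vandermonde's determinant shows that the conditions are independent.

We next show that nothing else could have appeared on the right side of \eqref{Qfinal}. Call $Q(\zeta;y,b,c)$ {\it admissible} if it is
\begin{itemize}
\item linear in the constant traceless tensor $\zeta$, and $O(d)$-invariant;
\item conserved in both currents, of spins $s_2$ and $s_3$;
\item homogeneous in $y$ of degree $-(4\alpha+s_1+s_2+s_3-1)$, as dimensional analysis requires.
\end{itemize}
Such a $Q$ is a sum of terms $Y_j(\pr)(y^2)^{-\nu}$. Here $Y_j$ is harmonic of degree $j\le s_1+s_2+s_3-1$, and hence $\nu\ge2\alpha$. By \eqref{Lap}, $\hat Q$ is a function, and it is determined by its value in the rest frame. That value is an $O(d-1)$-covariant map from $\bigoplus_{L\le s_1-1}H_L$ to $H_{s_2}\otimes H_{s_3}$. These maps correspond to the $T_k$ with $\delta+2k\le s_1-1$, so the admissible functions span at most $N_1$ dimensions. The charges \eqref{Qfinal} already span $N_1$ dimensions.

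Permuting the labels, we have proved:
\begin{itemize}
\item {\it Let $\{i,j,k\}=\{1,2,3\}$ and $s_j\le s_k$. The current $J_i$ has exactly $N_i$ independent charges. They vanish if and only if}
\begin{equation}\label{mom}
\sum_{n=0}^{s_{\min}}C_n\,\omega_n(s_i,s_j)\,\chi_n^{\,l}=0,\qquad 0\le l<N_i .
\end{equation}
{\it Every admissible function is the charge of a conformal three-point function, which can be built from any chosen $N_i$ of the structures $F_n$.}
\end{itemize}

\subsection*{The three currents together}

Now order the spins as $s_1\le s_2\le s_3$. The conditions \eqref{mom} for $J_1$ and $J_2$ are identical, since $\omega_n(s,s')$ is symmetric and
\[
N_1=N_2=\max\Big\{0,\Big\lfloor\frac{s_1+s_2-s_3+1}2\Big\rfloor\Big\}.
\]
For $J_3$ the weight is $\omega_n(s_3,s_1)$. From \eqref{B},
\begin{equation}
B_{s+1}(n)=\big[(s+1)(s+d-3)-\chi_n\big]B_s(n).
\end{equation}
Thus $\omega_n(s_2,s_1)$ equals $\omega_n(s_3,s_1)$ times a polynomial of degree $s_3-s_2$ in $\chi_n$. If $N_2>0$, then $N_3=N_2+s_3-s_2$. It follows that the conditions for $J_3$ imply those for $J_1$ and $J_2$.

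Finally, define for $k=0,\dots,s_1$
\begin{equation}\label{K}
K_k=\sum_{n=0}^{s_1}\frac{(-1)^nB_{s_2}(n)B_{s_3}(n)}{n!\;\Gamma(\alpha+n)^2}\;R_k^{s_1s_2}(\chi_n)\;F_n .
\end{equation}
The coefficient of $F_n$, multiplied by $\omega_n(s_3,s_1)$, is $D_nB_{s_2}(n)R_k^{s_1s_2}(\chi_n)/B_{s_1}(n)$. By Racah orthogonality, the $K_k$ form a basis, and the flux of $J_3$ in $K_k$ is the pure multipole $L=s_2-s_1+2k$. This gives the complete classification.

\begin{itemize}
\item {\it The charges of $J_1$ and those of $J_2$ determine each other. Both are determined by the charges of $J_3$.}
\item {\it The correlators with $Q_1=Q_2=Q_3=0$ have as a basis the $K_k$ with $s_2-s_1+2k\ge s_3$. For $s_3\le s_1+s_2$ there are $\lfloor(s_1+s_2-s_3)/2\rfloor+1$ of them.}
\item {\it For $s_3>s_1+s_2$ there are none, so the charges of $J_3$ fix the whole correlator. In this case $Q_1=Q_2=0$ always.}
\end{itemize}

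For $s_3\le s_1+s_2$, the total count therefore splits as
\begin{equation}\label{split}
s_1+1=\underbrace{\Big\lfloor\frac{s_1+s_2-s_3}2\Big\rfloor+1}_{\text{no charges}}
\;+\;\underbrace{\vphantom{\Big\lfloor}(s_3-s_2)}_{\text{only }Q_3\ne0}
\;+\;\underbrace{\Big\lfloor\frac{s_1+s_2-s_3+1}2\Big\rfloor}_{\text{all }Q_i\ne0}.
\end{equation}
The three terms are the dimensions of $\ker Q_3$, of $\ker Q_1/\ker Q_3$, and of the quotient of the whole space by $\ker Q_1$.

\section{Conclusions}

We have determined the Ward identities of all parity-even three-point functions of conserved symmetric currents in $d>3$. The count of \cite{CPPR,KMM} is the sum of the three numbers in \eqref{split}. They coincide with the numbers of AdS vertices in Class I, Class II, and Classes III and IV together, in Table 1 of \cite{JT2}. Those vertices deform none, one and all three of the gauge transformations, respectively. We have compared dimensions and inclusions only, and have not evaluated Witten diagrams.

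Beyond the counting, \eqref{Qfinal} gives the value of the charges for each structure and \eqref{K} gives the structures without charges. Neither formula needs a free-field realization. Both therefore hold in odd dimensions, where no such realization is known for $n\ge2$ \cite{Zh}.

We have not treated parity-odd structures or partially conserved currents. Nor have we treated the singularity where all three points meet, which contains the anomalies studied in \cite{KM2}.

\appendix

\section{The divergence operator and the conservation of $F_n$}

\subsection*{The operator}

Send $x_3$ to infinity and set $x_2=0$, $x_1=x$, $z_1=a$, $z_2=b$. In this Appendix, $c$ is the suitably inverted and rescaled $z_3$, and $\nabla=\pr/\pr x$. The correlator becomes $(x^2)^{-\alpha}F$, and the variables \eqref{abbr} are
\[
v=\frac{(ax)}{x^2},\quad u=\frac{(bx)}{x^2},\quad w=(cx),\quad p=(a\nabla)u,\quad q=(ac),\quad h=(bc).
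\]
With $m=uw-h/2$, we have $\Lambda=vm+\frac12(wp-uq)$. Up to a nonzero factor, the divergence of $J_1$ is given by
\[
(\alpha+s_1-1)(\nabla\pr_a)-\tfrac12(a\nabla)\Box_a ,
\]
evaluated at $a^2=0$ \cite{CPPR}.

We let $F$ depend on $\Lambda$ as an additional variable and apply the chain rule. For $X=v,p,q,\Lambda$, write $\mathbf X=\pr_aX$. The nonzero products $x^2(\mathbf{XY})$ are
\[
\mathbf{vv}:1,\quad \mathbf{vp}:-u,\quad \mathbf{vq}:w,\quad \mathbf v\boldsymbol\Lambda:-\tfrac h2,\quad \mathbf{pq}:-2m,\quad \boldsymbol{\Lambda\Lambda}:-\tfrac{hm}2 .
\]
The derivatives $x^2(\mathbf X\nabla)$ annihilate $q$ and $h$, and act on the other variables as in the table. The last column is $(x^2)^{\alpha+1}\nabla\cdot[(x^2)^{-\alpha}\mathbf X]$.
\[
\begin{array}{c|ccccc|c}
\mathbf X&u&w&v&p&\Lambda&\\ \hline
\mathbf v&-u&w&-v&-2p&-\Lambda&0\\
\mathbf p&0&-2m&p+2uv&0&0&-2\alpha u\\
\mathbf q&-2m&0&q-2vw&4(\Lambda-wp)&-2w\Lambda-hq&-2\alpha w\\
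\boldsymbol\Lambda&0&0&\Lambda+hv&hp-2u\Lambda&\frac h2(\Lambda+uq)&0
\end{array}
\]

Put $\Theta=\theta_p-\theta_q$ and $\mathcal L=4\pr_p\pr_q+\frac h2\pr_\Lambda^2$. After removing a factor $(x^2)^{-\alpha-1}$, the operators $\Box_a$ and $(\nabla\pr_a)$ act on $F$ as $\mathcal B$ and $\mathcal A-v\mathcal B$, where
\begin{align}
\mathcal B={}&\pr_v^2-2u\pr_v\pr_p+2w\pr_v\pr_q-h\pr_v\pr_\Lambda-m\mathcal L,\label{Bop}\\
\mathcal A={}&(\theta_w-\theta_u-\Theta)\pr_v+h\Theta\pr_\Lambda-2m(\pr_w\pr_p+\pr_u\pr_q)+\tfrac h4(wp+uq)\pr_\Lambda^2\nonumber\\
&-2u(\alpha+\theta_\Lambda+\theta_q)\pr_p-2w(\alpha+\theta_\Lambda+\theta_p)\pr_q .
\end{align}
In obtaining $\mathcal A$ we used $\Lambda\mathcal L=vm\mathcal L+\frac12(wp-uq)\mathcal L$.

At $a^2=0$, the operator $(a\nabla)$ maps $u,w,v,p,q,\Lambda,x^2$ to $p,\,q,\,-2v^2,\,-4vp,\,0,\,-2v\Lambda,\,2vx^2$. On $(x^2)^{-\alpha-1}\mathcal BF$, which has degree $s_1-2$ in $a$, it therefore acts as
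\[
-2v(\alpha+s_1-1+\Theta)+p\pr_u+q\pr_w .
\]
The divergence operator is thus
\begin{equation}\label{D}
\mathcal D=(\alpha+s_1-1)\mathcal A+\big[v\Theta-\tfrac12(p\pr_u+q\pr_w)\big]\mathcal B .
\end{equation}
Section 3 uses this formula with $\pr_\Lambda=0$.

\subsection*{Conservation}

The generating function \eqref{Fn} has the form $e^{u+v+w}\Phi(p,q,\Lambda,h)$. Define
\begin{align*}
S_p&=1+2(\alpha+\theta_\Lambda+\theta_p)\pr_p-\tfrac h4q\pr_\Lambda^2,\\
S_q&=1-2(\alpha+\theta_\Lambda+\theta_q)\pr_q+\tfrac h4p\pr_\Lambda^2 .
\end{align*}
For $\beta=\alpha+n$ and $f={}_0F_1(\beta;-p/2)$, comparing Taylor coefficients gives
\[
\big[1+2(\beta-2k+\theta_p)\pr_p\big]p^kf=2k(\beta-1-k)\,p^{k-1}f .
\]
Hence $S_p\Phi=0$ is precisely the recursion for the coefficients $\gamma_k$ in \eqref{gam}. The symmetry $p\leftrightarrow-q$ gives $S_q\Phi=0$.

Put $\theta=\theta_p+\theta_q+\theta_\Lambda$ and $\mathcal Y=(\alpha+\theta)\Theta+\frac12(p+q)$. Then $\Phi$ is also annihilated by
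\begin{align*}
\mathcal Z&=\tfrac12(pS_p+qS_q)=\mathcal Y-\Theta,\\
\mathcal U&=2(\pr_qS_p+\pr_pS_q)=2(\pr_p+\pr_q)+\Theta\mathcal L .
\end{align*}

Let $\tilde{\mathcal A}$ and $\tilde{\mathcal B}$ be the operators induced on $\Phi$ by $\mathcal A$ and $\mathcal B$. They are obtained by setting $\pr_u=\pr_v=\pr_w=1$. Adding the two expressions gives
\[
\tilde{\mathcal A}+\Theta\tilde{\mathcal B}=-m\,\mathcal U-uS_p+wS_q,
\qquad\text{so}\qquad \tilde{\mathcal A}\Phi=-\Theta\tilde{\mathcal B}\Phi .
\]
On the generating function, the number $s_1-1$ in \eqref{D} becomes the operator $v+\theta$ acting on $\tilde{\mathcal A}\Phi$. The terms proportional to $v$ then cancel, and we are left with
\begin{align*}
-e^{-u-v-w}\,\mathcal D\big(e^{u+v+w}\Phi\big)
&=\big[\mathcal Y+\tfrac12(p\pr_u+q\pr_w)\big]\tilde{\mathcal B}\Phi\\
&=\Big[\mathcal Z-h\mathcal Y\pr_\Lambda-m\mathcal Y\mathcal L
-u\big(2\mathcal Y\pr_p+\tfrac12q\mathcal L\big)+w\big(2\mathcal Y\pr_q-\tfrac12p\mathcal L\big)\Big]\Phi .
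\end{align*}
Every term vanishes, by the operator identities
\begin{gather*}
\mathcal Y\pr_\Lambda=\pr_\Lambda\mathcal Z,\qquad \mathcal Y\mathcal L=\mathcal L\mathcal Z-\mathcal U,\\
2\mathcal Y\pr_p+\tfrac12q\mathcal L=2\pr_p\mathcal Z-S_p,\qquad
2\mathcal Y\pr_q-\tfrac12p\mathcal L=2\pr_q\mathcal Z-S_q .
\end{gather*}
So $J_1$ is conserved. The cyclic symmetry of \eqref{Fn} gives the conservation of $J_2$ and $J_3$.

\section{Examples}

These examples compare the weights \eqref{om} with calculations that do not use null infinity. The direct fluxes are taken through the sphere $x^2=1$ in the frame of Appendix A, and are divided by its area. The radial component corresponds to $v=1$, $p=-u$, $q=w$. The averages of $uw$ and $(uw)^2$ over the sphere are $h/d$ and $2h^2/(d(d+2))$.

\subsection*{Spins $(1,1,1)$}

Here $F_0=uvw-(pw-qu-hv)/(d-2)$ and $F_1=\Lambda$. Their fluxes are $2h/(d-2)$ and $-h/2$. The ratio is $-(d-2)/4$, which equals $\omega_1(1,1)/\omega_0(1,1)$. The structure without charge is $K_1\propto(d-2)F_0+4F_1$.

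\subsection*{Spins $(2,2,2)$}

The Ward identity of \cite{OP} makes the stress-tensor normalization $C_T$ proportional to
\[
(d-2)(d+3)\mathsf a-2\mathsf b-(d+1)\mathsf c .
\]
Here $8\mathsf a$, $8\mathsf b$ and $2\mathsf c$ are the coefficients of $(ab)(bc)(ca)$, $(ac)(bc)(ax)(bx)$ and $(ab)^2(cx)^2$ at $x^2=1$. For $F_0$, $F_1$ and $F_2$, the triples $(\mathsf a,\mathsf b,\mathsf c)$ are
\[
\frac{\big(-1,\ d,\ (d-2)^2/d\big)}{8(d-2)^3},\qquad \frac{(0,-1,-2)}{8d},\qquad \frac{(1,\ d-4,\ 2d-4)}{16(d-2)} .
\]
Their contributions to $C_T$ are in the ratio
\[
1\;:\;-\frac{(d-2)^3}{(d-1)^2}\;:\;\frac{d(d-3)(d-2)^2}{4(d-1)^2}.
\]
This is the ratio of the $\omega_n(2,2)$ in every dimension, and indeed $N_i=1$.

\subsection*{Spins $(3,2,2)$ in $d=4$}

The spin-three current, placed at $x_1$, has two independent charges. The weights $\omega_n(3,2)$ are $\frac1{144},-\frac1{144},\frac1{180}$, and $\chi_n=n^2$.

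Take $\zeta$ to be the traceless part of $x_\mu x_\nu$. The flux is then the average of $F-\frac1{12}\mathcal BF$, with $\mathcal B$ from \eqref{Bop}. For $F_0,F_1,F_2$ it equals $h^2$ times
\[
\frac{17}{144},\qquad-\frac{11}{96},\qquad\frac1{12}.
\]
These three numbers are $\omega_n(3,2)\,(17-\chi_n/2)$. The second factor is linear in $\chi_n$, as \eqref{mom} requires. The unique structure without charges is $K_2\propto12F_0+16F_1+5F_2$.

\end{document}
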